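\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Existence and non-existence of fast reaction limits]{Existence and non-existence of fast reaction limits in multi-component systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reaction-diffusion systems with any number of components and fast
pairwise reactions of Lotka--Volterra type. For arbitrary positive diffusion
coefficients and in every dimension, we prove that the fast reaction limit
exists for all continuous segregated initial data if and only if the reaction
coefficients satisfy a cycle condition. When the condition fails, there is a
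fixed initial datum whose solutions have no limit, even in the sense of
distributions. Under the Neumann condition, the identity of the surviving
component then changes infinitely often as the reaction rate grows. For equal
diffusion coefficients, this happens on an interval with a $C^\infty$ datum.
\end{abstract}
\maketitle

\section{Introduction}

When the reactions in a reaction-diffusion system are much faster than
diffusion, one expects the system to be governed by a simpler problem, obtained
by letting the reaction rate $k$ tend to infinity. For two components consumed
by proportional reaction terms, this expectation is well founded. A linear
combination of the equations contains no fast term, and the solutions converge
to the solution of a Stefan-type problem. Results of this kind were proved by
Evans \cite{Evans}, by Hilhorst, van der Hout and Peletier \cite{HHP}, and by
Dancer, Hilhorst, Mimura and Peletier \cite{DHMP}.

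Systems without such a cancellation are called unbalanced. Iida, Monobe,
Murakawa and Ninomiya \cite{IMMN} studied the model
\[
 \partial_tu=\Delta u-ku^{m_1}v^{m_2},\qquad \partial_tv=-ku^{m_3}v^{m_4},
\]
and found vanishing, moving and stationary interfaces. Tsukamoto settled the
last open one-parameter range in \cite{T1}, and then classified the limits for
all exponents at least one in \cite{T2}. The limit problem depends on the
exponents, but the diffusive component converges in every case. This leads to a
basic question: does an unbalanced system always have a fast reaction limit?

With three or more components, the question already arises for the simplest
reaction terms. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with $C^2$
boundary, and consider
\begin{equation}\label{sys}
\begin{cases}
 \partial_tu_i=d_i\Delta u_i-k\,u_i\displaystyle\sum_{j\ne i}a_{ij}u_j
   &\text{in }\Omega\times(0,\infty),\\
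 u_i(\cdot,0)=f_i&\text{in }\Omega,
\end{cases}
\qquad i=1,\dots,N,
\end{equation}
where $d_i\ge0$ and $a_{ij}>0$. The diffusing components satisfy either the
homogeneous Dirichlet condition or the homogeneous Neumann condition. We denote
the solution by $u^k$ and put $Q_T=\Omega\times(0,T)$. A vector $f$ is
\emph{segregated} if $f_i\ge0$ and $f_if_j=0$ for $i\ne j$. Any two components
of \eqref{sys}, taken alone, form a balanced system. We call the whole system
\emph{balanced} if
\begin{equation}\label{cycle}
 a_{ij}a_{jl}a_{li}=a_{ji}a_{lj}a_{il}\qquad\text{for all distinct }i,j,l.
\end{equation}
Equivalently, $\omega_ia_{ij}=\omega_ja_{ji}$ for some weights $\omega_i>0$; one
can take $\omega_1=1$ and $\omega_j=a_{1j}/a_{j1}$.

For general coefficients, Conti, Terracini and Verzini \cite{CTV} proved that
stationary solutions converge along subsequences to segregated states, which
satisfy a system of differential inequalities. Compactness for multi-component
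systems was also studied by Hilhorst, Iida, Mimura and Ninomiya \cite{HIMN}.
Wang and Zhang \cite{WZ} proved uniqueness of the limit for symmetric $a_{ij}$
and equal diffusion coefficients. Dancer, Wang and Zhang \cite{DWZ} described the
limit dynamics on an interval in terms of finitely many moving interfaces. When
\eqref{cycle} fails, the limit problem has spiral solutions in the plane
\cite{TVZ} and rotating waves on a circle \cite{SVZ}. Stationary solutions near
given segregated profiles were constructed in \cite{LT}. To our knowledge, it has
not been determined for which coefficients the whole family $u^k$ converges.

We answer this question with the following three theorems.

\begin{theorem}\label{thm:bal}
Let all $d_i$ be positive and assume \eqref{cycle}. For every segregated
$f\in L^\infty(\Omega)^N$ and every $T>0$, the family $u^k$ converges in
$L^p(Q_T)^N$, $1\le p<\infty$, to a segregated function as $k\to\infty$. The
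limits $u,\tilde u$ corresponding to data $f,\tilde f$ satisfy
\[
 \sum_i\omega_i\|u_i(t)-\tilde u_i(t)\|_{L^1(\Omega)}
 \le\sum_i\omega_i\|f_i-\tilde f_i\|_{L^1(\Omega)}\qquad\text{for a.e. }t.
\]
\end{theorem}

We say that a component \emph{survives} if its total mass has a positive limit
as $t\to\infty$.

\begin{theorem}\label{thm:cont}
Suppose that \eqref{cycle} fails for some three indices, and that at most one of
the three corresponding diffusion coefficients is zero. For every $\Omega$, every
$T>0$ and either boundary condition, there is a segregated
$f\in C_c(\Omega)^N$, independent of $k$, such that $u^k$ has no limit as
$k\to\infty$, even in the sense of distributions on $Q_T$.

In the Neumann case, there are moreover indices $i\ne j$ and sequences
$k_\nu^\pm\to\infty$ such that $u_i$ is the only survivor for $k=k_\nu^+$, and
$u_j$ is the only survivor for $k=k_\nu^-$.
\end{theorem}

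\begin{theorem}\label{thm:smooth}
In Theorem~\ref{thm:cont}, let $\Omega$ be an interval with the Neumann
condition, and let the three diffusion coefficients be equal. Then $f$ can be
chosen in $C_c^\infty(\Omega)^N$.
\end{theorem}

Thus, for positive diffusion coefficients, \emph{the fast reaction limit exists
for all continuous segregated data if and only if the system is balanced}. The
obstruction concerns the solutions $u^k$ themselves, so no choice of limit problem
or selection criterion can remove it. It occurs for arbitrarily small violations
of \eqref{cycle}, in one space dimension, and with an immobile component as in
\cite{IMMN,T1}. The positivity sets of our data have infinitely many connected
components. We do not obtain smooth examples for unequal diffusion coefficients.

Let us describe the mechanism. An excess of one component consumes a
proportional amount of a second one. This leaves an excess of a third one, and so
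on. After a full turn around a suitably oriented triple, the perturbation has
been multiplied in size by
$a_{ij}a_{jl}a_{li}/(a_{ji}a_{lj}a_{il})>1$. We arrange infinitely many such
reactions on smaller and smaller scales. For a given $k$, the reactions on large
scales are effectively instantaneous, while those on small scales are not. We
design the datum so that, as $k$ varies, the error made on the transition scale
takes both signs. The large scales then amplify this error to a size independent
of $k$.

For smooth data, the amplification must exceed every power of the ratio of
scales. We achieve this with groups of layers whose masses are the coefficients
of Chebyshev polynomials. The weighted alternating sum of the layers that we use
goes back to \cite{DWZ}; see also \cite{SVZ}. The curves that separate the layers
are obtained by a classical argument from the theory of zero numbers
\cite{Matano}. The proof of Theorem~\ref{thm:bal} uses the doubling of the time
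variable, as in Otto \cite{Otto}.

Section~2 collects the estimates shared by the two constructions.
Theorems~\ref{thm:bal}, \ref{thm:cont} and~\ref{thm:smooth} are proved in
Sections~3, 4 and~5, respectively.

\section{Basic estimates and auxiliary lemmas}

For bounded nonnegative data, \eqref{sys} has a unique global bounded solution,
which depends continuously on $k$. The maximum principle and integration of the
equations give
\begin{equation}\label{basic}
\begin{gathered}
 0\le u_i(t)\le e^{td_i\Delta}f_i,\qquad
 ka_{ij}\int_0^\infty\!\!\int u_iu_j\le\|f_i\|_1,\\
 2d_i\int_0^\infty\!\!\int|\nabla u_i|^2\le\|f_i\|_2^2 .
\end{gathered}
\end{equation}
The same holds on a circle. The masses $m_i(t):=\int u_i(t)\,dx$ are
nonincreasing.

In the rest of this section and in Sections~4 and~5, only three components are
nonzero, and they violate \eqref{cycle}. We call them $u_0,u_1,u_2$. Indices of
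components, and of the coordinate vectors $e_j\in\R^3$, are read modulo~$3$.
After ordering the components suitably and multiplying them by positive
constants, we may assume
\begin{equation}\label{lambda}
 a_{j,j+1}=\lambda\,a_{j+1,j}\quad\text{for all }j,\qquad\lambda>1,\qquad
 d_0,d_1>0 .
\end{equation}
The reaction between $u_j$ and $u_{j+1}$ then cancels in $u_j-\lambda u_{j+1}$.
On a circle, or under the Neumann condition, this yields
\begin{gather}
 \frac{d}{dt}(m_j-\lambda m_{j+1}+\lambda^2m_{j+2})
 =-k(a_{j,j+2}+\lambda^2a_{j+2,j})\int u_ju_{j+2}\,dx,\label{defect}\\
 \frac{d}{dt}(m_j-\lambda m_{j+1}-\lambda^{-1}m_{j+2})\ge0,\label{hat}\\
 \bigl|(m_j-\lambda m_{j+1})(t)-(m_j-\lambda m_{j+1})(t')\bigr|
 \le Cm_{j+2}(t')\qquad(t\ge t').\label{almost}
\end{gather}
The combination in \eqref{hat} is the one used in \cite{CTV}. We write $C,c$ for
positive constants that may change from line to line.

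\begin{lemma}\label{lem:loc}
Let $E\subset\R^n$ be a finite union of disjoint open boxes with sides at least
$R$. Let $u$ and $p$ satisfy the differential equations in \eqref{sys} in
$E\times(t_0,t_0+\tau)$ with the same $k$, and take values in $[0,B]^3$. If one
component of $p$ vanishes identically, then
\[
 \|(u-p)(t_0+\tau)\|_{L^1(E)}\le
 C\|(u-p)(t_0)\|_{L^1(E)}+CB|E|\frac{\sqrt\tau}{R},
\]
where $C$ depends only on $n$, $d_i$ and $a_{ij}$. For general $p$, the estimate
holds with the right-hand side multiplied by $e^{CkB\tau}$.
\end{lemma}

\begin{proof}
Let $p_{j+2}=0$ and set
$D=|u_j-p_j|+\lambda|u_{j+1}-p_{j+1}|+C'u_{j+2}$. In Kato's inequality for $D$,
the reaction between the components $j$ and $j+1$ contributes
\[
 -ka_{j,j+1}\bigl(\operatorname{sgn}(u_j-p_j)+\operatorname{sgn}(u_{j+1}-p_{j+1})\bigr)
 (u_ju_{j+1}-p_jp_{j+1})\le0 .
\]
The reactions involving $u_{j+2}$ have a nonpositive sum if $C'$ is large. Hence
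$\partial_tD\le\Delta\tilde D$ with $0\le\tilde D\le CB$.

We may assume $\sqrt\tau\le R/4$. Take $\zeta\in C_c^\infty(E)$ with
$0\le\zeta\le1$ and $|\Delta\zeta|\le C/\tau$, equal to one outside the
$\sqrt\tau$-neighborhood of $\partial E$. This neighborhood has measure at most
$C|E|\sqrt\tau/R$, so testing with $\zeta$ proves the first claim. For general
$p$, take $D=\sum_i|u_i-p_i|$. Then $\partial_tD\le\Delta\tilde D+CkBD$, and we
apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $u$ be a solution with values in $[0,B]^3$, either on the circle
$\R/\mathbb Z$ or on $\Omega$ with the Neumann condition. Then, for $i\ne j$,
\[
 m_i(t)m_j(t)\le C\Bigl(\frac{B}{kt}+\frac{B^2}{\sqrt t}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $d_i>0$. Poincar\'e's inequality gives
$m_im_j\le C\int u_iu_j+CB\|\nabla u_i\|_2$. We average over $(0,t)$, and use
\eqref{basic} and the monotonicity of the masses.
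\end{proof}

The next lemma will produce the errors that we amplify. For an index $J$ and a
number $A>1$, consider nonnegative numbers $M_l$, $l\ge J$, such that
\begin{equation}\label{ramp}
\begin{gathered}
 (\alpha_J,\alpha_{J+1},\alpha_{J+2},\alpha_{J+3},\alpha_{J+4})=(A^4,A^3,A^2,A,1),\\
 M_l=\alpha_l+\alpha_{l+1}\quad(J\le l\le J+3),\qquad
 \sum_{l\ge J+4}\lambda^{J-l}M_l\le K .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ramp}
Given $K,c_*>0$, the following holds for all large $A$. Assume \eqref{ramp}, let
$j\in\{J,J+1\}$, and let $u$ be a solution on a circle whose vector of initial
masses is $\sum_{l\ge j}\lambda^{j-l}M_le_l$. Then
\[
 m_{j+1}(0)+m_{j+2}(0)\le\frac{m_j(0)}{2\lambda},\qquad
 \frac{\alpha_j}{2}\le m_j(t)\le3\alpha_j\quad(t\ge0).
\]
If, at some time $t$,
\begin{equation}\label{wrong}
 m_{j+1}(t)\le1\qquad\text{and}\qquad k\int_0^t\!\!\int u_ju_{j+2}\ge c_*m_{j+2}(0),
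\end{equation}
then $m_j(t)\le\alpha_j-3$.
\end{lemma}

\begin{proof}
For large $A$ we have $\alpha_j\le m_j(0)\le3\alpha_j$ and
$m_{j+1}(0)+m_{j+2}(0)\le C\alpha_j/A$. Together with \eqref{hat}, this proves the
first two claims. At time zero, the combination in \eqref{defect} equals
\[
 M_j-M_{j+1}+M_{j+2}+O(\alpha_{j+3})=\alpha_j+O(\alpha_{j+3}).
\]
Since $m_{j+2}(0)\ge\lambda^{-2}A\alpha_{j+3}$, \eqref{defect} and \eqref{wrong}
give $m_j(t)\le\alpha_j+(C-cA)\alpha_{j+3}+\lambda$, with $C$ and $c$ independent
of $A$.
\end{proof}

\begin{lemma}\label{lem:out}
There is $\eta_0>0$, depending only on the $a_{ij}$, with the following property.
Let $\mu>0$ and $0<2t_1\le T$. Suppose that, for a fixed datum and two sequences
$k_\nu^\pm\to\infty$,
\[
 \pm(m_0-\lambda m_1)(t_1)\ge\mu,\qquad m_2(t_1)\le\eta_0\mu
 \qquad\text{when }k=k_\nu^\pm.
\]
In the Dirichlet case, suppose also that the mass lost through $\partial\Omega$ up
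to time $2t_1$ is at most $\eta_0\mu$. Then the conclusions of
Theorem~\ref{thm:cont} hold for this datum.
\end{lemma}

\begin{proof}
By \eqref{almost}, with the boundary loss added in the Dirichlet case, we have
$\pm(m_0-\lambda m_1)\ge\mu/2$ on $[t_1,2t_1]$. Since $u^k$ is uniformly bounded,
it cannot converge in distributions. In the Neumann case the inequality holds for
all $t\ge t_1$. Hence $u_0$ survives for $k_\nu^+$, and $u_1$ survives for
$k_\nu^-$. By Lemma~\ref{lem:mix}, there is at most one survivor.
\end{proof}

\section{Proof of Theorem~\ref{thm:bal}}

Replacing $u_i$ by $\omega_iu_i$, we may assume $a_{ij}=a_{ji}$ and $\omega_i=1$.
Let $X=H_0^1(\Omega)$ in the Dirichlet case and $X=H^1(\Omega)$ in the Neumann
case. By \eqref{basic}, $u_i^k$ is bounded in $L^2(0,T;X)$, and
$\partial_tu^k_i$ is bounded in $L^2(0,T;X')+L^1(Q_T)$. Thus $u^k$ is relatively
compact in $L^2(Q_T)^N$ by \cite[Corollary~4]{Simon}, and every limit point is
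segregated. It suffices to prove the asserted inequality for arbitrary limit
points $u$ and $\tilde u$, since the case $f=\tilde f$ then gives convergence.

Fix a segregated $w\in(X\cap L^\infty(\Omega))^N$. We write $U_i=d_iu_i$,
$W_i=d_iw_i$ and $\widehat W_i=W_i-\sum_{j\ne i}W_j$. For $\e>0$, set
\begin{gather*}
 \sigma(z)=\tanh(z/\e),\qquad \Sigma(z)=\e\log\cosh(z/\e),\\
 \Phi_\e(u,w)=\sum_i\frac{\Sigma(U_i-\widehat W_i)-\Sigma(\widehat W_i)}{d_i}.
\end{gather*}
We test the $i$-th equation with $\sigma_i:=\sigma(U_i^k-\widehat W_i)$ and sum
over $i$. The reaction terms give
$-k\sum_{i<j}a_{ij}u_i^ku_j^k(\sigma_i+\sigma_j)$. This is nonpositive, because
$\sigma$ is odd and increasing and $\widehat W_i+\widehat W_j\le0$. The gradient
terms are lower semicontinuous under almost everywhere convergence of $u^k$ and
weak convergence of $\nabla u^k$. Therefore every limit point satisfies
\begin{equation}\label{entropy}
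 -\int_{Q_T}\Phi_\e(u,w)\chi'
 +\sum_i\int_{Q_T}\chi\,\nabla U_i\cdot\nabla\sigma(U_i-\widehat W_i)
 \le\chi(0)\int_\Omega\Phi_\e(f,w)
\end{equation}
for all nonnegative $\chi=\chi(t)\in C_c^1([0,T))$. Since $w$ has at most one
nonzero component at each point,
\begin{equation}\label{Philim}
 \Phi_\e(u,w)\to\sum_i|u_i-w_i|-\sum_iw_i\qquad\text{uniformly as }\e\to0 .
\end{equation}

For fixed $\e$, the gradient term in \eqref{entropy} is integrable in time. Hence
\eqref{entropy} and \eqref{Philim} imply
$\operatorname{ess\,limsup}_{t\to0}\|u(t)-w\|_1\le\|f-w\|_1$. We can approximate
$f$ in $L^1$ by vectors $w$ whose components are smooth, nonnegative and have
disjoint compact supports. Thus $u(t)\to f$ in $L^1$ as $t\to0$ outside a null
set, and likewise $\tilde u(t)\to\tilde f$.

Let $0\le\xi\in C_c^1((0,T)^2)$. We apply \eqref{entropy} to $u$ with
$w=\tilde u(s)$ and $\chi=\xi(\cdot,s)$, and integrate in $s$. We then exchange the
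roles of $(u,t)$ and $(\tilde u,s)$, and add the two inequalities. At almost every
point, $u(t)$ is a multiple of some $e_i$, $w=\tilde u(s)$ is a multiple of some
$e_l$, and the gradients of the other components vanish. The two gradient terms
therefore add up to $\xi$ times
\[
 \begin{cases}
 \sigma'(U_i-W_i)|\nabla(U_i-W_i)|^2&\text{if }l=i,\\
 \sigma'(U_i+W_l)|\nabla(U_i+W_l)|^2&\text{if }l\ne i .
 \end{cases}
\]
We discard this nonnegative term and let $\e\to0$. The last sum in \eqref{Philim}
does not depend on the variable in which $\xi$ is differentiated, so it
integrates to zero. We obtain
\[
 \int_0^T\!\!\int_0^T\|u(t)-\tilde u(s)\|_1\,(\partial_t\xi+\partial_s\xi)\,dt\,ds\ge0 .
\]
Concentrating $\xi$ on the diagonal shows that $\|u(t)-\tilde u(t)\|_1$ is
essentially nonincreasing. In view of the initial traces, this proves the
theorem.\qed

\section{Proof of Theorem~\ref{thm:cont}}

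We first define the datum. Fix a rational number $s\in(1/\lambda,1)$, and put
$g=\lambda s>1$. Let $0\le\psi\in C_c^\infty((s,1))$ have integral one. Let $A$ be
large, and let $P\ge6$ be a multiple of $3$ with $g^{P-2}\ge A^4$. Set
$\alpha_0=0$,
\[
 (\alpha_J,\alpha_{J+1},\alpha_{J+2},\alpha_{J+3})=(A^4,A^3,A^2,A)
 \qquad\text{for }J=P,2P,3P,\dots,
\]
and $\alpha_j=1$ for all other $j$. With $M_j=\alpha_j+\alpha_{j+1}$, condition
\eqref{ramp} holds for each such $J$, with $K$ depending only on $\lambda$.

Given large integers $H_j$ with $sH_j\in\mathbb N$, define $1$-periodic functions
$F_j\colon\R\to\R^3$ by
\[
 F_j(y)=M_j\psi(y)e_j+g^{-1}\mathbf 1_{[0,s]}(y)F_{j+1}(H_{j+1}y)\qquad(0\le y\le1).
\]
Iteration expresses $F_j$ as a uniformly convergent series of continuous functions
with disjoint supports. Hence $F_j$ is continuous and segregated, and it vanishes
at the integers. Its components are bounded by $B:=2A^4\|\psi\|_\infty$, and its
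mean is $\sum_{l\ge j}\lambda^{j-l}M_le_l$.

We may assume $[0,R_0]^n\subset\Omega$, and we write $x=(x_1,x')$. Choose
$\phi\in C_c((0,R_0)^{n-1})$ with $0\le\phi\le1$ and $\phi=1$ on a cube $Q'$ of
side at least $sR_0$. For $n=1$ these objects are omitted. Define
\[
 f(x)=\phi(x')F_0(x_1/R_0)\quad\text{in }[0,R_0]^n,\qquad f=0\quad\text{elsewhere}.
\]
Put $R_j=R_{j-1}/H_j$, $E_0=(0,R_0)\times Q'$ and
\[
 E_{j+1}=\{x\in E_j:\ x_1/R_j\in(0,s)+\mathbb Z\}.
\]
Then $f=g^{-j}F_j(x_1/R_j)$ on $E_j$, and $|E_{j+1}|=s|E_j|$. For $j\ge1$, the set
$E_j$ consists of boxes with sides at least $sR_{j-1}$, each containing a whole
number of periods $R_j$. In the variables natural for level $j$, namely
$x_1/R_j$, $t/R_j^2$ and $g^ju$, the reaction rate is
\[
 \kappa_j=kg^{-j}R_j^2,\qquad\text{so that}\qquad \kappa_j=gH_{j+1}^2\kappa_{j+1}.
\]
We measure errors at level $j$ in the norm
$\|h\|_{(j)}=g^j|E_j|^{-1}\|h\|_{L^1(E_j)}$.

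Let $\e_1\in(0,1/4)$ and $\e_{j+1}=\e_j/C_1$, where $C_1\ge1$ is fixed below. Let
$\tau_j\ge2$ and $t_j=\tau_jR_j^2$. We say that $u^k$ is in \emph{state
$\vartheta$ at level $j$} if there is a $1$-periodic function $p$ with
$0\le p\le B$ such that
\[
 \Bigl|\int_0^1p-\vartheta\Bigr|\le\e_j,\qquad
 \bigl\|u^k(t_j)-g^{-j}p(x_1/R_j)e_j\bigr\|_{(j)}\le\e_j .
\]

\begin{lemma}\label{lem:step}
There is $C_1$, depending only on $n$, $d_i$ and $a_{ij}$, such that the following
holds if each $\tau_j$ is large in terms of $\e_j$ and $B$, and each $H_j$ is large
in terms of $j$, $\e_j$, $\tau_j$, $s$, $\psi$ and $B$. Let $j\ge0$, and let $u^k$
be in state $\vartheta$ at level $j+1$, with associated function $p$. Let $q$ be the
$1$-periodic function given on $[0,1]$ by
\[
 q(y)=M_j\psi(y)e_j+g^{-1}\mathbf 1_{[0,s]}(y)p(H_{j+1}y)e_{j+1}.
\]
Then
\begin{equation}\label{handoff}
 \bigl\|u^k(t_{j+1})-g^{-j}q(x_1/R_j)\bigr\|_{(j)}\le2\e_{j+1}.
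\end{equation}
If in addition $j\ge1$, $\kappa_j\ge A^{-4}$ and $M_j-\vartheta\ge1/2$, then $u^k$
is in state $M_j-\vartheta$ at level $j$.
\end{lemma}

\begin{proof}
The set $E_{j+1}$ contributes at most $(s/g)\e_{j+1}$ to \eqref{handoff}. On
$E_j\setminus\overline{E_{j+1}}$, we use Lemma~\ref{lem:loc} to compare $u^k$ with
the periodic heat flow of $g^{-j}M_j\psi(x_1/R_j)e_j$, which is a solution with one
nonzero component. Since $t_{j+1}/R_j^2=\tau_{j+1}/H_{j+1}^2$, this part
contributes at most $\e_{j+1}$ if $H_{j+1}$ is large. This proves \eqref{handoff}.

Let $U$ be the solution on $\R/\mathbb Z$ with rate $\kappa_j$ and datum $q$. It has
two nonzero components. By \eqref{almost} and $\lambda s/g=1$, its masses satisfy
\[
 m_j-\lambda m_{j+1}=M_j-\int_0^1p\ge\frac14
\]
at all times. We run $U$ for the time $\tau_j-\tau_{j+1}/H_{j+1}^2\ge\tau_j/2$. If
$\tau_j$ is large, Lemma~\ref{lem:mix} shows that $m_{j+1}\le\e_{j+1}$ at the final
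time. Then $|m_j-(M_j-\vartheta)|\le(1+\lambda)\e_{j+1}$.

Finally, we apply Lemma~\ref{lem:loc} on $E_j\times(t_{j+1},t_j)$ to $u^k$ and the
rescaled $U$. At time $t_j$, their distance in $\|\cdot\|_{(j)}$ is at most
\[
 C\e_{j+1}+Cg^jB\frac{\sqrt{\tau_j}}{sH_j}.
\]
For large $H_j$ this is at most $C\e_{j+1}$, with a new constant $C$. The claim
follows, with the final value of $U_j$ as the associated function.
\end{proof}

\begin{lemma}\label{lem:sweep}
One can choose $A$, and then $\tau_j$ and $H_j$ as in Lemma~\ref{lem:step}, so that
for every $J=P,2P,\dots$ and each sign there is a value of $k$ with
$\kappa_J\ge A^{-4}$ for which $u^k$ is in state $\alpha_J\pm1/4$ at level $J$.
\end{lemma}

\begin{proof}
Let $j\in\{J,J+1\}$, and note that $d_j>0$. Let $U^\kappa$ be the solution on
$\R/\mathbb Z$ with datum $F_j$ and rate $\kappa\ge A^{-4}$. Denote the mass of
$U_j^\kappa(\tau_j)$ by $\vartheta_j(\kappa)$; it is continuous in $\kappa$. The
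estimates below depend on the integers $H_l$ only where this is indicated.

By Lemma~\ref{lem:ramp}, $\vartheta_j(\kappa)\ge\alpha_j/2$. By
Lemma~\ref{lem:mix}, the other two components have total mass at most $\e_j/2$ at
time $\tau_j$, provided $\tau_j$ is large. The last assertion of
Lemma~\ref{lem:loc}, applied on $E_j\times(0,t_j)$, now gives the following for any
$\kappa^*$. If $H_j$ is large in terms of $\kappa^*$ and the previous parameters,
then
\begin{equation}\label{start}
 u^k\text{ is in state }\vartheta_j(\kappa_j)\text{ at level }j
 \quad\text{whenever }A^{-4}\le\kappa_j\le\kappa^* .
\end{equation}

Consider $\kappa=1/\alpha_j$. The choice of $P$ gives
$\|F_j\|_\infty\le2\alpha_j\|\psi\|_\infty$. Thus the absorption coefficients in
the equations for $U^\kappa$ are bounded independently of $A$. For $1\le t\le2$, it
follows that $U_j^\kappa\ge c\alpha_j$ and $m_{j+2}(t)\ge c\,m_{j+2}(0)$. Hence
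\eqref{wrong} holds at time $\tau_j$, with $c_*$ independent of $A$. We fix $A$
according to Lemma~\ref{lem:ramp}, and obtain
\begin{equation}\label{low}
 \vartheta_j(1/\alpha_j)\le\alpha_j-3\qquad(j=J,J+1).
\end{equation}

We first choose $H_{J+1}$ so that \eqref{start} holds for $j=J+1$ with
$\kappa^*=1$. We then choose $H_J$ so that it holds for $j=J$ with
$\kappa^*=gH_{J+1}^2/\alpha_{J+1}$. When $\kappa_J$ equals this value $\kappa^*$, we
have $\kappa_{J+1}=1/\alpha_{J+1}$. By \eqref{start}, \eqref{low} and
Lemma~\ref{lem:step}, $u^k$ is then in state
\[
 M_J-\vartheta_{J+1}(1/\alpha_{J+1})\ge\alpha_J+3
\]
at level $J$. It is also in state $\vartheta_J(\kappa^*)$. Comparing the mean values
of $u_J^k(t_J)$ over $E_J$, we find
$\vartheta_J(\kappa^*)\ge\alpha_J+3-4\e_J\ge\alpha_J+2$. Together with \eqref{low},
this shows that $\vartheta_J$ takes both values $\alpha_J\pm1/4$ on
$[1/\alpha_J,\kappa^*]$. The claim follows from \eqref{start}.
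\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Take the two values of $k$ given by Lemma~\ref{lem:sweep}. They tend to infinity
with $J$. We have $\kappa_j\ge A^{-4}$ for $j\le J$, and
\[
 M_j-(\alpha_{j+1}\pm1/4)=\alpha_j\mp1/4\ge1/2\qquad(j\ge1).
\]
So Lemma~\ref{lem:step} applies successively for $j=J-1,\dots,1$. At level $1$, the
two solutions are therefore in the states $1+1/4$ and $1-1/4$, in some order. Since
$M_0=1$, \eqref{handoff} with $j=0$ gives
\[
 \frac1{|E_0|}\int_{E_0}(u_0^k-\lambda u_1^k)(t_1)=\mp\frac14+O(\e_1),\qquad
 \frac1{|E_0|}\int_{E_0}u_2^k(t_1)=O(\e_1).
\]

Each $u^k_i$ is bounded by the heat flow of $B\mathbf 1_{[0,R_0]^n}$ with diffusion
coefficient $d_i$. Choose $Q'$ close to $(0,R_0)^{n-1}$, and choose $H_1$ so large
that $t_1$ is small and $2t_1\le T$. Then the mass outside $E_0$ at time $t_1$ and
the mass lost through $\partial\Omega$ up to time $2t_1$ are both at most
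$\e_1|E_0|$. For small $\e_1$, Lemma~\ref{lem:out} applies with $\mu=|E_0|/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}

We may assume $\Omega=(-1,1)$ and $d_j=1$. Our data are even, so we regard the
solutions as functions on $\T=\R/2\mathbb Z$, where $|x|\le1$ is the distance to the
origin. Let $S(t)$ be the heat semigroup on $\T$, let $G$ be its kernel, and let
$\Gamma=(4\pi t)^{-1/2}e^{-x^2/4t}$. For $|x|\le1$ and $0<t\le1$,
\begin{equation}\label{kernel}
\begin{gathered}
 \Gamma\le G\le Ct^{-1/2}e^{-x^2/4t},\qquad
 |G-\Gamma|+|\partial_x(G-\Gamma)|\le C,\\
 t|\partial_xG|+t^{3/2}|\partial_tG|\le Ce^{-x^2/8t}.
\end{gathered}
\end{equation}

If the datum is a sum of nonnegative parts, the solution splits accordingly. The
part of $u_j$ \emph{issuing from} a part $b$ of $f_j$ is the solution of the linear
problem
\[
 \partial_tv=\partial_x^2v-kv\sum_{l\ne j}a_{jl}u_l,\qquad v(0)=b .
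\]
It satisfies $0\le v\le S(t)b$.

\subsection{Concentrated solutions}

\begin{lemma}\label{lem:core}
Let $z$ be a solution on $\T$ with $z(0)$ supported in $\{|x|\le2r\}$. Suppose that
its initial masses satisfy $m_{j+1}(0)+m_{j+2}(0)\le m_j(0)/(2\lambda)$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $\tau\ge2$ such that, if $krm_j(0)\ge1$ and
$\tau r^2\le1$, then $(m_{j+1}+m_{j+2})(\tau r^2)\le\eta m_j(0)$.
\item[(ii)] If $krm_j(0)=1$ and $2r^2\le1$, then
$k\int_0^{2r^2}\!\!\int z_jz_{j+2}\ge c_*m_{j+2}(0)$.
\end{enumerate}
Here $\tau$ depends only on $\eta$ and the $a_{ij}$, and $c_*>0$ only on the
$a_{ij}$.
\end{lemma}

\begin{proof}
We normalize $m_j(0)=1$.

(i) The function $z_j-\lambda z_{j+1}-\lambda^{-1}z_{j+2}$ is a supersolution of the
heat equation, and its initial integral is at least $1/2$. By \eqref{kernel},
$z_j\ge G/2-Cr/t$. Let $y=z_{j+1}+z_{j+2}$ and $\tau r^2/2\le t\le\tau r^2$. Choose
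$\Lambda$, depending on $\eta$, so that the mass of $y(t)$ outside
$I=\{|x|\le\Lambda\sqrt\tau\,r\}$ is at most $\eta/2$. For large $\tau$, we have
$z_j\ge c_\Lambda/(\sqrt\tau\,r)$ on $I$. If $\int y(\tau r^2)>\eta$, then
\eqref{basic} gives
\[
 C\ge k\int_{\tau r^2/2}^{\tau r^2}\int z_jy\ge\frac{c_\Lambda\eta\sqrt\tau}{4},
\]
which is false for large $\tau$.

(ii) The absorption coefficients are at most $C/(r\sqrt t)$. Hence
$z_i\ge cS(t)z_i(0)$ for $t\le2r^2$. In particular, $z_i\ge c\,m_i(0)/r$ for
$|x|\le r$ and $r^2\le t\le2r^2$. Integration gives the claim.
\end{proof}

\begin{lemma}\label{lem:sep}
Consider a datum $a+b$, where the nonnegative vectors $a$ and $b$ have supports at
distance $d$. Let $z$ and $z'$ be the parts of the solution issuing from $a$ and
$b$. Let $\tilde z$ be the solution with datum $a$. Then, for $t\le1/2$,
\[
 k\int_0^t\!\!\int|z||z'|\le\Xi:=Ck\|a\|_1\|b\|_1\sqrt t\,e^{-d^2/8t},\qquad
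 \|z(t)-\tilde z(t)\|_1\le C\Xi\,e^{Ck\|a\|_1\sqrt t}.
\]
\end{lemma}

\begin{proof}
The first bound follows from
$\int S(t)|a|\,S(t)|b|=\int|a|\,S(2t)|b|$ and \eqref{kernel}. The second follows
from Gronwall's inequality in $L^1$, since
$|z|+|\tilde z|\le C\|a\|_1t^{-1/2}$.
\end{proof}

\subsection{The initial datum}

The datum has the form
\begin{equation}\label{datum}
 f=\sum_{j\ge0}\lambda^{-j}b_je_j .
\end{equation}
Each \emph{shell} $b_j\ge0$ is smooth and even, and has mass $M_j$. The supports are
disjoint and approach the origin as $j$ increases, with shell $j+1$ lying strictly
inside shell $j$. We specify the shells through the signed sum $\sum_j(-1)^jb_j$,
which is made of rescaled \emph{units} of two kinds.

Fix $0\le\chi\in C_c^\infty((0,1))$ with integral one, and write
$\cL w(p)=\int_\R e^{-px^2}w(x)\,dx$. To the first shell $j$ of each unit we attach a
number $\alpha_j$, with $\alpha_0=0$ and $1\le\alpha_j\le A^4$ for $j\ge1$.

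A \emph{simple unit} consists of one shell $j$. It is
\[
 w=(-1)^j(\alpha_j+\alpha_{j+1})\,|x|\chi(x^2-1),\qquad\text{and we put }D=100A^4 .
\]
Next, let $L\ge12$ be even, and let $\mathsf T_L$ be the Chebyshev polynomial of
degree $L$. Then
\[
 1-\mathsf T_L(2z-1)=\sum_{l=1}^L(-1)^{l-1}q_lz^l,\qquad q_l>0,\qquad
 \sum_lq_l\le\mathsf T_L(3)\le6^L .
\]
A \emph{Chebyshev unit of order $L$} consists of the shells $j,\dots,j+L-1$, where
$\alpha_j=\alpha_{j+L}=1$. It is
\[
 w=(-1)^{j-1}\sum_{l=1}^L(-1)^{l-1}q_l\,|x|L^2\chi\bigl(L^2(x^2-l)\bigr),
 \qquad\text{and we put }D=100L^2 .
\]

\begin{lemma}\label{lem:unit}
Let $w$ be a unit with shells $j,\dots,j'-1$. Then $w$ is supported in
$\{1\le|x|\le D\}$, and for $p>0$
\begin{gather*}
 \cL w(0)=(-1)^j\alpha_j-(-1)^{j'}\alpha_{j'},\\
 |\cL w(p)-\cL w(0)|\le Dp,\qquad|\cL w(p)|\le D/p .
\end{gather*}
For each shell $l\ge1$ of the unit there is $p_l\in[1/D,D]$, increasing in $l$, such
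that
\[
 (-1)^l\bigl((-1)^{j'}\alpha_{j'}+\cL w(p_l)\bigr)\ge0.9 .
\]
\end{lemma}

\begin{proof}
For a simple unit, $\cL w(p)/\cL w(0)$ lies between $e^{-2p}$ and $e^{-p}$, and we
take $p_j=1/D$. For a Chebyshev unit,
\[
 \cL w(p)=(-1)^{j-1}\bigl(1-\mathsf T_L(2e^{-p}-1)\bigr)\beta(p),\qquad
 e^{-p/L^2}\le\beta(p)\le1 .
\]
Since $\mathsf T_L(\pm1)=1$ and $|\mathsf T_L'|\le L^2$ on $[-1,1]$, we get
$|\cL w(p)|\le2L^2\min\{p,e^{-p}\}$. Take $p_j=1/D$ and
\[
 p_{j+h}=-2\log\cos\frac{h\pi}{2L}\in[L^{-2},2\log L]\qquad(1\le h\le L-1).
\]
At the latter points, $\mathsf T_L(2e^{-p}-1)=(-1)^h$ and
$\beta\ge1-2L^{-2}\log L\ge0.95$. This gives the last inequality.
\end{proof}

We now list the units, from the outside to the inside. Shell $0$ is a simple unit.
It is followed by stages $\nu=1,2,\dots$. Stage $\nu$ consists of Chebyshev units of
orders $12,14,\dots,L_\nu$, followed by five simple units with shells
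$J-1,\dots,J+3$, where $J=J_\nu$ and
\[
 (\alpha_{J-1},\alpha_J,\alpha_{J+1},\alpha_{J+2},\alpha_{J+3})=(1,A^4,A^3,A^2,A).
\]
The $m$-th unit $w_m$, $m\ge0$, is placed at scale $R_m$; that is,
\[
 \sum_j(-1)^jb_j=\sum_mR_m^{-1}w_m(x/R_m).
\]
We require
\begin{equation}\label{scales}
 R_{m+1}\le\frac{R_m}{10D_mD_{m+1}},
\end{equation}
with equality except in two places in each stage. To describe these, let $R$ be the
scale of shell $J-1$, and put
\[
 W^0=\sum_{j<J}(-1)^jb_j,\qquad B=B_\nu=J+R^{-1}+\|W^0\|_{C^2}.
\]
Shell $J$ is placed at scale $r=B^{-14}$, and shell $J+1$ at scale $\e r$.

The parameters are chosen in the following order. First we fix a small $\eta>0$,
depending only on the $a_{ij}$. We put
\[
 K=1+\sum_{L=12,14,\dots}6^L\lambda^{-(12+14+\dots+(L-2))}<\infty,
\]
where an empty sum is zero. We fix $A$ by Lemma~\ref{lem:ramp}, with $c_*$ from
Lemma~\ref{lem:core}. The small constants $\e$ and $R_0$ are fixed in
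Lemmas~\ref{lem:sweep2} and~\ref{lem:walls}, independently of the $L_\nu$. Finally,
we choose $L_1,L_2,\dots$ successively so large that $r=B_\nu^{-14}$ is compatible
with \eqref{scales} and
\begin{equation}\label{Lchoice}
 \lambda^{-L_\nu}(10A^4+K)\le1,\qquad\log B_\nu\le J_\nu/\nu .
\end{equation}
This is possible because $J_\nu\ge L_\nu^2/4-C$, while
$\log B_\nu\le C_\nu+CL_\nu\log L_\nu$ with $C_\nu$ determined by the earlier
stages.

The first condition in \eqref{Lchoice} implies \eqref{ramp} for every $J=J_\nu$.
Indeed, the Chebyshev units of the next stage contribute at most $K-1$ to the sum in
\eqref{ramp}. By induction on finite truncations, all later shells contribute at
most $\lambda^{-L_{\nu+1}}(10A^4+K)\le1$.

The second condition implies smoothness. Let $J_\nu\le j<J_{\nu+1}$. Let $L$ be the
order of the last Chebyshev unit of stage $\nu+1$ that begins at or before shell
$j$, with $L=12$ if there is none. Then $j\ge cL^2$, and for every $q$
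\[
 \log\|b_j\|_{C^q}\le C_q(\log B_\nu+L\log L)=o(j)\qquad(j\to\infty).
\]
Hence \eqref{datum} converges in every $C^q$. Thus $f\in C_c^\infty(\Omega)^3$, and
$f$ is segregated.

\subsection{The transition scale}

From now on we fix a large $\nu$ and write $J=J_\nu$. The symbol $o(1)$ refers to
$\nu\to\infty$. Constants are independent of $\nu$, but may depend on the fixed
parameters unless we say otherwise. Recall that $B\ge J$ and $R\ge1/B$.

For $j<J$, let $v_j$ be the part of the solution issuing from shell $j$. Let the
vector $z$ be the part issuing from all shells $j\ge J$. We put
\[
 v_J=z_J,\qquad y=z_{J+1}+z_{J+2},
\]
where the indices of $z$ are read modulo $3$.

\begin{lemma}\label{lem:sweep2}
If $\e$ is small, there are constants $\tau,c,C>0$ with the following property. For
every large $\nu$ and each sign, there is $k$ with $c\le kr\lambda^{-J}\le C$ such
that, at time $\hat t=\tau r^2$,
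\[
 \lambda^J\int v_J(\hat t)=\alpha_J\pm\frac14,\qquad
 \lambda^J\int y(\hat t)\le\eta .
\]
Moreover, $\lambda^Jk\int_0^{\hat t}\!\int|z|\sum_{j<J}v_j=o(1)$.
\end{lemma}

\begin{proof}
For $j\in\{J,J+1\}$, let $z^{(j)}$ be the solution whose datum consists only of the
shells $l\ge j$. Let $\mu_j$ be the initial mass of its $j$-th component.
Lemma~\ref{lem:ramp} applies to $\lambda^jz^{(j)}$, which is a solution with rate
$k\lambda^{-j}$. In particular, $\lambda^j\mu_j$ is comparable to $\alpha_j$. Set
\[
 k_a=\frac1{r\mu_J},\qquad k_b=\frac1{\e r\mu_{J+1}},
\]
and take $\tau$ from Lemma~\ref{lem:core}(i), with $\eta/(6A^4)$ in place of $\eta$.
For all $k\ge k_a$, the components $J+1$ and $J+2$ of $\lambda^Jz^{(J)}(\hat t)$ have
total mass at most $\eta/2$. Let $\vartheta(k)$ be the mass of its component $J$.
Lemmas~\ref{lem:core}(ii) and~\ref{lem:ramp} give $\vartheta(k_a)\le\alpha_J-3$.

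Let $k=k_b$ and $t'=\tau\e^2r^2$. In the same way, component $J+1$ of
$\lambda^{J+1}z^{(J+1)}(t')$ has mass at most $\alpha_{J+1}-3$, and the other two
have total mass at most $\eta/2$. We apply Lemma~\ref{lem:sep} with the shells
$l\ge J+1$ as $a$ and shell $J$ as $b$. Here
\[
 k\|a\|_1\sqrt{t'}\le C\sqrt\tau,\qquad
 \lambda^J\Xi\le CA^4\sqrt\tau\,e^{-c/(\tau\e^2)},
\]
with $C,c$ independent of $\e$. Thus, for small $\e$, the masses of
$\lambda^Jz^{(J)}$ satisfy
\[
 (m_J-\lambda m_{J+1})(t')\ge M_J-(\alpha_{J+1}-3)-1=\alpha_J+2,\qquad
 m_{J+2}(t')\le\eta .
\]
Since $\eta$ is small, \eqref{almost} gives $\vartheta(k_b)\ge\alpha_J+1$.

Now let $k_a\le k\le k_b$. We apply Lemma~\ref{lem:sep} to the full solution up to
time $\hat t$, with the shells $l\ge J$ as $a$ and the remaining shells as $b$. We
have $k\|a\|_1\sqrt{\hat t}\le C$, $\|b\|_1\le2B$ and $d\ge1/(2B)$. Hence
\[
 \lambda^J\Xi\le C\lambda^JBe^{-cB^{26}}=o(1),
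\]
and so $\lambda^J\|z(\hat t)-z^{(J)}(\hat t)\|_1=o(1)$. The claim follows from the
intermediate value theorem, applied to $k\mapsto\lambda^J\int v_J(\hat t)$.
\end{proof}

\subsection{Separating curves}

Put $t_*=B^{-3}$ and $\cK_J=\{|x|\le R/2,\ 0\le t\le t_*\}$. We define
\[
 V=S(t)W^0+(-1)^J\alpha_JG,\qquad V_j=(-1)^jV-\tfrac12G .
\]
These functions solve the heat equation and do not depend on $k$.

\begin{lemma}\label{lem:walls}
If $R_0$ is small and $\nu$ is large, there are times
$t_*<t_{J-1}<\dots<t_1\le\min\{1,T/2\}$, with $t_1$ independent of $\nu$, and
continuous functions $\rho_j\colon[0,t_j]\to[0,1]$, $1\le j\le J-1$, with the
following properties.
\begin{enumerate}
\item[(i)] $\rho_j(t_j)=0$, and $\rho_j(0)$ lies in the support of $b_j$.
\item[(ii)] $V_j>4$ on the curve $\gamma_j=\{|x|=\rho_j(t),\ t\le t_j\}$.
\item[(iii)] The sets $\cK_j=\{|x|\le\rho_j(t),\ t\le t_j\}$ satisfy
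$\cK_{j+1}\subset\cK_j$ and $\gamma_j\cap\cK_{j+1}=\emptyset$.
\item[(iv)] $V_j\le1$ on the boundary of $\cK_{j+1}$ relative to $\T\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If shell $j$ belongs to unit $m$, set $t_j=R_m^2/(4p_j)$. By \eqref{scales} these
times decrease, $t_1\le R_0^2$, and $t_{J-1}\ge B^{-2}$. Let $\mathfrak m$ be the
measure $W^0\,dx+(-1)^J\alpha_J\delta_0$, which is the initial value of $V$.

We evaluate $\cL\mathfrak m$ at $p=p_j/R_m^2$ by Lemma~\ref{lem:unit}. For $m'>m$ we
replace the contribution of unit $m'$ by $\cL w_{m'}(0)$, and for $m'<m$ by zero. By
\eqref{scales}, each replacement makes an error at most $100^{-|m'-m|}$. The numbers
$\cL w_{m'}(0)$ telescope, and so
\[
 (-1)^j\cL\mathfrak m\bigl(1/(4t_j)\bigr)\ge0.8 .
\]
The total mass of $\mathfrak m$ is $\alpha_0=0$. Also, $D_mR_m\le C\,1000^{-m}$ and
$\|w_m\|_1\le C\,36^m$, so $\int|x||W^0|\le C$. By \eqref{kernel}, replacing
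$\Gamma$ by $G$ therefore changes the value of $V(0,t_j)$ by at most $C$. Here $C$
is independent of $R_0\le1$. Consequently, for small $R_0$,
\[
 V_j(0,t_j)\ge0.3\,(4\pi t_j)^{-1/2}-C>4 .
\]

We construct the curves for $j=J-1,\dots,1$ in this order. On $\cK_J$ we have
$|S(t)W^0|\le CBe^{-cB}\le1$, which gives (iv) for $j=J-1$. For $j<J-1$, the
boundary of $\cK_{j+1}$ is contained in $\gamma_{j+1}$, where $V_j=-V_{j+1}-G<0$.
Thus (iv) holds. It follows that
$\mathcal O=\{V_j>4\}\setminus\cK_{j+1}$ is relatively open in $\T\times[0,1]$, and
that $V_j=4$ on its relative boundary.

We claim that every point of $\mathcal O$ is joined to $\{t=0\}$ by a continuous
graph $x=x(t)$ in $\mathcal O$. The points with this property form a relatively open
set. If its complement in $\mathcal O$ were nonempty, $e^{-t}(V_j-4)$ would attain a
positive maximum on this complement, at a point with $t>0$. A small backward
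cylinder at that point lies in $\mathcal O$. Its earlier points cannot be joined to
$\{t=0\}$ either, since otherwise the maximum point could be. So the maximum is also
a maximum over the cylinder. This contradicts
$(\partial_t-\partial_x^2+1)(e^{-t}(V_j-4))=0$, and proves the claim.

We apply the claim to $(0,t_j)$ and put $\rho_j(t)=|x(t)|$. By evenness, (ii) and
(iii) hold. The point $\rho_j(0)$ lies in a shell $l_j\le J-1$ with $l_j\equiv j$
modulo $2$. By (iii), $1\le l_1<l_2<\dots<l_{J-1}\le J-1$. Hence $l_j=j$, which
proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $k$ be one of the two values given by Lemma~\ref{lem:sweep2}, and consider
\[
 W=\sum_{j=0}^J(-\lambda)^jv_j\qquad\text{on }\T\times[0,1].
\]
By \eqref{lambda}, the reactions between $v_j$ and $v_{j+1}$ cancel in the equation
for $W$. Thus $(\partial_t-\partial_x^2)W=\sigma+\Theta$. Here $\sigma$ collects the
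reactions of $v_0,\dots,v_J$ with $z_{J+1}$ and $z_{J+2}$, and $\Theta$ collects the
reactions between $v_j$ and $v_l$ with $|j-l|\ge2$. If
$(\partial_t-\partial_x^2)y=-\varrho$, then
\begin{equation}\label{sources}
 |\sigma|\le C_2\lambda^J\varrho,\qquad
 |\Theta|\le Ck\lambda^J\sum_{l\ge j+2}v_jv_l,
\end{equation}
where $C_2$ depends only on the $a_{ij}$. We write $W=S(t)W^0+Z+E$, where
\begin{gather*}
 Z(t)=(-\lambda)^JS(t)v_J(0)+\int_0^tS(t-t')\sigma(t')\,dt',\\
 E(t)=\int_0^tS(t-t')\Theta(t')\,dt' .
\end{gather*}

\emph{Step 1: the estimate for $Z$.}
By \eqref{sources} and Duhamel's formula for $y$,
\begin{gather}
 |Z(t)|\le C\lambda^JS(t)|z(0)|,\label{Z1}\\
 |Z(t)-S(t-\hat t)Z(\hat t)|\le C_2\lambda^JS(t-\hat t)y(\hat t)
 \qquad(t\ge\hat t).\label{Z2}
\end{gather}
The integrals of $Z(\hat t)$ and $(-\lambda)^Jv_J(\hat t)$ differ only by reactions
between $z$ and $v_0,\dots,v_{J-1}$. By Lemma~\ref{lem:sweep2},
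\begin{equation}\label{Z3}
 \int Z(\hat t)=(-1)^J\Bigl(\alpha_J\pm\frac14\Bigr)+o(1).
\end{equation}

Let $h$ be either $Z(\hat t)$ or $\lambda^Jy(\hat t)$. Then $\int|h|\le C$ and
$\int|x||h|\le Cr$. For $t\ge t_*$, \eqref{kernel} gives
\[
 \Bigl|S(t-\hat t)h-G(\cdot,t)\int h\Bigr|\le C(r/t_*+\hat t\,t_*^{-3/2})=o(1).
\]
For $t\le t_*$ and $|x|\ge R/2$, both $G$ and $Z$ are $o(1)$, by \eqref{kernel} and
\eqref{Z1}. We require $C_2\eta\le1/16$. Combining these facts with \eqref{Z2} and
\eqref{Z3}, we obtain $|Z-(-1)^J\alpha_JG|\le G/2+1$ outside $\cK_J$. Therefore
\begin{equation}\label{WV}
 (-1)^jW\ge V_j-1-|E|\qquad\text{outside }\cK_J .
\end{equation}

\emph{Step 2: confinement of the layers.}
Put $\delta=e^{-B^2}$. We claim that, for $0\le t\le1$ and $1\le j\le J-1$,
\begin{equation}\label{boot}
 |E|\le1,\qquad v_{j-1}\le\delta\ \text{ in }\cK_j,\qquad
 v_{j+1}\le\delta\ \text{ outside }\cK_j .
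\end{equation}
At $t=0$ these quantities vanish, by Lemma~\ref{lem:walls}(i). By continuity, it
suffices to assume \eqref{boot} up to some time and to prove it up to that time with
$1/2$ and $\delta/2$ in place of $1$ and $\delta$.

Let $l\ge j+2$. In $\cK_{j+1}$ we have $v_j\le\delta$. Outside $\cK_{j+1}$ we are also
outside $\cK_{l-1}$, so $v_l\le\delta$. Since $k\le C\lambda^JB^{14}$,
\eqref{sources} gives
\begin{equation}\label{Esmall}
 |\Theta|+|E|\le C\lambda^{2J}B^{14}J^2\delta=o(1).
\end{equation}

Next, let $(x_0,t_0)\in\gamma_j$, put $\varsigma=B^{-4}$, and consider
\[
 \mathcal C=\{|x-x_0|\le\varsigma,\ \max\{0,t_0-\varsigma^2\}\le t\le t_0\}.
\]
At each point of $\mathcal C$, either $t\ge t_*/2$ or $|x|\ge R/4$. By
\eqref{kernel}, $|\partial_xV_j|\le CB^3$ and $|\partial_tV_j|\le CB^5$ there. Hence
$V_j\ge7/2$ on $\mathcal C$. By Lemma~\ref{lem:walls}, the connected set $\mathcal C$
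meets neither the boundary of $\cK_{j+1}$ nor, when $j\ge2$, the curve
$\gamma_{j-1}$. Thus it lies outside $\cK_{j+1}$ and, when $j\ge2$, inside
$\cK_{j-1}$. By \eqref{boot}, all $v_l$ with $|l-j|\ge2$ are at most $\delta$ on
$\mathcal C$. The functions $v_{j\pm1}$ enter $(-1)^jW$ with a negative sign, so
\eqref{WV} yields
\[
 \lambda^jv_j\ge\frac32-J\lambda^J\delta\ge1\qquad\text{on }\mathcal C .
\]

It follows that $v=v_{j\pm1}$ satisfies
$\partial_tv\le\partial_x^2v-\beta^2v$ in $\mathcal C$, with
\[
 \beta^2=k\lambda^{-J}\min a_{il}\ge cB^{14}.
\]
We compare $v$ with the supersolution
\[
 \|f\|_\infty\Bigl(e^{-\beta^2(t-t_0+\varsigma^2)}
 +\frac{\cosh\beta(x-x_0)}{\cosh\beta\varsigma}\Bigr).
\]
If $\mathcal C$ reaches $t=0$, its base lies in shell $j$, where $v=0$, so the
comparison remains valid. We obtain
$v_{j\pm1}(x_0,t_0)\le Ce^{-cB^3}\le\delta/2$. Thus this bound holds on $\gamma_j$.
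The maximum principle extends it to $\cK_j$ for $v_{j-1}$, and to the complement of
$\cK_j$ for $v_{j+1}$. Together with \eqref{Esmall}, this proves \eqref{boot}.

\emph{Step 3: conclusion.}
At time $t_1$, \eqref{boot} and continuity give $v_l\le\delta$ on $\T$ for
$2\le l\le J$. Also, $\int y(t_1)\le\eta\lambda^{-J}$. Hence the masses of the full
solution satisfy
\[
 m_2(t_1)=o(1),\qquad(m_0-\lambda m_1)(t_1)=\int W(t_1)+o(1).
\]
Since $\int W^0=-(-1)^J\alpha_J$, it follows from \eqref{Z2}, \eqref{Z3} and
\eqref{Esmall} that
\[
 \Bigl|\int W(t_1)\mp\frac{(-1)^J}{4}\Bigr|\le C_2\eta+o(1)\le\frac1{16}+o(1).
\]
Both signs occur for every large $\nu$, and the corresponding values of $k$ tend to
infinity. Lemma~\ref{lem:out} therefore applies with $\mu=1/8$, and the theorem
follows.
\end{proof}

\end{document}
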